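\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\eqdef{\coloneqq}
\newcommand\set[1]{\{#1\}}
\newcommand\cl[1]{\mathrm{cl}\{#1\}}
\newcommand\bd[2]{\partial_{#1}^{#2}}
\newcommand\cp[1]{\,{\scriptstyle\#}_{#1}\,}
\newcommand\celto{\Rightarrow}
\newcommand\rdto{\Rightarrow^{+}}
\newcommand\submol{\sqsubseteq}
\newcommand\tl{\triangleleft}
\newcommand\un{\varepsilon}
\newcommand\arr{\vec{I}}
\newcommand\marr{\vec{I}^{\mathsf m}}
\newcommand\spx[1]{\vec{\Delta}^{#1}}
\newcommand\src{\mathsf{s}}
\newcommand\tgt{\mathsf{t}}
\newcommand\fun[1]{\mathsf{#1}}
\newcommand\Infl{\mathscr{I}}
\newcommand\Merg{\mathscr{M}}
\newcommand\Mw{\mathfrak{M}}
\newcommand\Kw{\mathfrak{K}}
\newcommand\Jhorn{J_{\mathsf{horn}}}
\newcommand\Sd{\operatorname{Sd}}
\newcommand\Ho{\operatorname{Ho}}
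\newcommand\inftyn{$(\infty,n)$}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{comm}[thm]{Comment}
\setlist{itemsep=0pt,parsep=0pt,topsep=1ex}

\title{Strict functors and the range of semi-strictification\\ for $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chanavat and Hadzihasanovic showed that their weak \inftyn-categories are equivalent to semi-strict ones, with functors that preserve composition strictly but units only weakly.
We remove this restriction.
For every $n$, the semi-strict objects, with the functors that preserve all their algebraic structure, form exactly the fibrant part of a weak model category which is Quillen equivalent to the weak model.
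We then settle their conjecture that restriction to simplices identifies the weak model with $n$-complicial sets.
The comparison is always a Quillen adjunction, and it is a Quillen equivalence if and only if $n\le 1$.
The counterexample for $n \ge 2$ is a strict 4-category with two non-identity cells.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A bicategory can be replaced with a strict 2-category, but a tricategory cannot in general be replaced with a strict 3-category \cite{Sim98}.
A semi-strictification theorem recovers part of what is lost.
It can be judged by how much structure it makes strict, and by which higher categories it applies to.

Chanavat and Hadzihasanovic \cite{CH25} proved such a theorem for every $n$, after Henry \cite{Hen18} had obtained one for $\infty$-groupoids.
Their weak \inftyn-categories are the fibrant objects of a weak model category $\Mw_n$ of marked directed complexes.
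Their semi-strict ones, the \emph{merge-$n$-categories}, have algebraic units and a strictly associative composition of round diagrams.
Their main theorem embeds the former into the latter by a natural equivalence.
This article sharpens that theorem in the first respect, and determines its range in the second.

\subsection*{Units and functors}

The semi-strict functors of \cite{CH25} preserve units only up to equivalence.
Accordingly, the weak model category $\Mw_{\Merg,n}$ on the semi-strict side is built on objects without units, and its fibrant objects are merge-$n$-categories only up to an acyclic fibration.
The obstacle identified there is that the collapses which produce units are not stable under Gray products, so that no cylinder is available for unital objects.

We lift both restrictions.
The prototype is the comparison of simplicial with semi-simplicial sets, due to Rourke and Sanderson \cite{RS71,McC13} and extended to marked objects by Sattler \cite{Sat18} and Henry \cite{Hen20}.

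\subsection*{The comparison conjecture}

In \cite{CH25}, the model $\Mw_n$ is shown to agree with the standard ones for $n=0$.
Conjecture 3.82 of that article predicts, for all $n$, that restriction to oriented simplices is a Quillen equivalence with $n$-complicial sets, which are a standard model by \cite{Lou23}.

A possible obstruction was known in dimension 4, where the pasting of molecules obeys an exchange law that strict 4-categories need not obey \cite[Section 6.2]{CH24b}; a related phenomenon was found by Forest \cite{For22}.
Chanavat studied the strict categories that do obey such laws \cite{Cha25}, and proved a homotopical pasting theorem covering all molecules of dimension at most 3 \cite{Cha26}.
All of \cite{CH25,Cha25,Cha26} expect an equivalence with the standard models for $n\le 3$, the last two for the closely related model on diagrammatic sets.

We show that the conjecture is true for $n\le1$ and false for every $n\ge2$.
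An $(\infty,2)$-category has 4-cells too, and the exchange law constrains them even though they are invertible.

\subsection*{Main ideas of the proofs}

Collapses are defined through \emph{left} cylinders, and they are stable under Gray products on the \emph{right}.
Right cylinders therefore give path objects with units.
It remains to see that freely adding units does not change the homotopy type.
For this we use, in a relative form, the towers of degenerate cells introduced in the proof of \cite[Theorem 3.15]{CH25}.

For $n=1$, we invert the comparison by a marked barycentric subdivision, a strategy suggested in the introduction of \cite{CH25}.
The last-vertex marking is familiar from simplicial sets, see for instance \cite{Sat18}.
The new point is to handle arbitrary atoms, whose edges may form directed cycles.

For $n\ge2$, we use the known pattern of two rewrites that can be performed in either order but not at once.
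We arrange it so that one rewrite changes the whisker of the other from an invertible 2-cell to an idempotent one.
This forces whiskering by the idempotent to be injective on certain 4-cells, which fails in a small strict example.

\subsection*{Structure of the article}

Section \ref{sec:background} recalls what we need and proves two lemmas on whiskering.
Section \ref{sec:strict} proves our first theorem.
A \emph{strict functor} is one that preserves both units and composition on the nose.

\begin{thmA}
Let $n\in\mathbb N\cup\set\infty$.
There is a weak model structure $\Mw_{\Merg\Infl,n}$ on marked merge-inflate-complexes with the following properties.
\begin{enumerate}
\item Its full subcategory of fibrant objects is exactly the category of merge-$n$-categories and strict functors.
\item The forgetful functors to $\Mw_{\Merg,n}$ and to $\Mw_n$ are right Quillen equivalences.
\end{enumerate}
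Moreover,
\begin{enumerate}[resume]
\item there is a functor $\fun S$ from \inftyn-categories and functors to merge-$n$-categories and strict functors, with a natural acyclic cofibration $X\to\fun SX$ in $\Mw_n$;
\item every functor of \inftyn-categories is homotopic to one whose semi-strictification in the sense of \cite{CH25} is a strict functor.
\end{enumerate}
\end{thmA}

\noindent
Sections \ref{sec:comparison} and \ref{sec:counterexample} prove the second.
Here $\Kw_n$ is the semi-simplicial form of the $n$-complicial model structure.

\begin{thmB}
For every $n\in\mathbb N$, the pair $(i_\Delta,-_\Delta)$ is a Quillen adjunction between $\Kw_n$ and $\Mw_n$.
It is a Quillen equivalence if and only if $n\le1$.
For $n\ge2$, there is a finite strict 4-category, with all 3-cells and 4-cells invertible, whose Street nerve is not equivalent to $X_\Delta$ for any fibrant $X$ in $\Mw_n$.
\end{thmB}

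\noindent
In particular, merge-$0$-categories and merge-$1$-categories, with strict functors, present spaces and $\infty$-categories.

\subsection*{Open questions}

Theorem B concerns the comparison named in the conjecture.
We do not rule out an abstract equivalence that fails to respect simplices.
Nor do we give a semi-strictification of the standard \inftyn-categories for $n\ge2$: our result shows that it would need another notion of shape, and Henry's regular polygraphs are a candidate.
Finally, \cite{Cha26} conjectures that the diagrammatic model is the localisation of the standard one at the spines of molecules of dimension at most $n$.
Our example suggests that molecules of higher dimension must be included.

\section{Background}\label{sec:background}

We use the terminology of \cite{Had24} and \cite{CH25}, and cite the latter by the numbering of its July 2025 version.

\subsection{Molecules and whiskers}

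A molecule $U$ has input and output boundaries $\bd k-U$ and $\bd k+U$, with union $\bd k{}U$.
It is \emph{round} if $\bd k-U\cap\bd k+U=\bd{k-1}{}U$ for all $k<\dim U$.
Atoms are round, and we write $\top$ for their greatest element.
We write $\Delta^\alpha x$ for the input or output faces of a cell $x$, and $\src_U$, $\tgt_U$ for the vertices $\bd0-U$, $\bd0+U$; similarly $\src_x$, $\tgt_x$.

The pasting $U\cp kV$ is the union of $U$ and $V$ along $\bd k+U=\bd k-V$, and it satisfies the equations of strict $\omega$-categories.
We write $U\tl V$ for the pasting of $V$ at a submolecule of $\bd{}+U$.
A submolecule is \emph{rewritable} if it is round and of top dimension.
If $U$ is round of dimension $k$, then so is the result of a substitution at a rewritable submolecule, or of pasting a molecule of dimension $\le k$ along a $(k-1)$-boundary of $U$.
Every molecule of dimension $k>0$ has a \emph{layering}, that is, a $\cp{k-1}$-decomposition with one $k$-dimensional cell in each factor.
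If an output face of one such cell is an input face of another, the former comes first.
A \emph{map} $p$ preserves the order and satisfies $p(\bd k\alpha x)=\bd k\alpha p(x)$; in particular it does not increase dimension.

\begin{dfn}[Whiskers]
Let $V$ be a molecule and $x\in V$, both of dimension $k$.
A \emph{whisker decomposition} of $V$ around $x$ consists of submolecules $L_i,R_i$ of dimension $\le i$, for $1\le i\le k$, such that $V=W_k$, where
\[
W_0\eqdef\cl x,\qquad W_i\eqdef L_i\cp{i-1}W_{i-1}\cp{i-1}R_i .
\]
Its \emph{whiskers} are the $i$-dimensional cells of $L_i$ and $R_i$, for all $i$.
\end{dfn}

\noindent
Any layering extends to such a decomposition, with $W_{k-1}$ the layer of $x$ \cite[Lemma 2.40]{CH25}.
For $j<k$, the rules for boundaries of pastings give
\begin{equation}\label{eq:whisk}
\bd j\alpha W_j=\bd j\alpha x\cup\bigcup_{1\le i\le j}(L_i\cup R_i),\qquad \bd j\alpha W_{j+1}=\bd j\alpha V .
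\end{equation}

\begin{dfn}[Marked horn]
Let $U$ be an atom with a set $B\ni\top$ of marked cells, and let $x\in\Delta^\alpha\top$.
The inclusion of $\Lambda^x_U\eqdef U\setminus\set{\top,x}$ into $(U,B)$ is a \emph{marked horn} if
\begin{enumerate}
\item some decomposition of $\bd{}\alpha U$ around $x$ has all its whiskers in $B$, and
\item $x\in B$ if and only if $\Delta^{-\alpha}\top\subseteq B$.
\end{enumerate}
The set of marked horns is $\Jhorn$.
\end{dfn}

\begin{lem}\label{lem:collapsed}
Let $p\colon U\to V$ be a surjective map of atoms with $\dim V<\dim U$, and let $B_p\eqdef\set{y\in U\mid\dim p(y)<\dim y}$.
Let $x\in\Delta^\alpha\top$ satisfy $p(x)=\top$.
Then the whiskers of every decomposition of $\bd{}\alpha U$ around $x$ are in $B_p$, and $\Lambda^x_U$ is a marked horn of $(U,B_p)$.
\end{lem}
\begin{proof}
We use induction on $i$ and treat $L_i$, the case of $R_i$ being dual.
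Suppose some $i$-dimensional cell of $L_i$ is not in $B_p$, and let $y$ be the last such cell in a layering.
Choose $z\in\Delta^+p(y)$.
Some $z'\in\Delta^+y$ is mapped to $z$.
If $z'$ is an input face of a cell $y'$ of $L_i$, then $y'$ comes after $y$, so $y'\in B_p$ and $p(y')=z$.
Hence some output face of $y'$ is mapped to $z$, and we replace $z'$ with it.
After finitely many steps, $z'$ lies in $\bd{i-1}+L_i=\bd{i-1}-W_{i-1}$.
Since $z'\notin B_p$, the inductive hypothesis and \eqref{eq:whisk} give $z'\in\bd{i-1}-x$.
Thus $z$ is an $(i-1)$-dimensional cell of $\bd{i-1}-V$.
Such a cell is not an output face of any cell of $V$, a contradiction.

If $\dim x>\dim V$, all faces of $\top$ are in $B_p$.
Otherwise $x\notin B_p$, and $p(\bd{}{-\alpha}U)=V$ shows that $\Delta^{-\alpha}\top\not\subseteq B_p$.
\end{proof}

\noindent
The cells of the oriented simplex $\spx m$ are the non-empty subsets of $\set{0,\dots,m}$.
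The face $d_k$ omitting $k$ is an input face for odd $k$ and an output face for even $k$.
Codegeneracies are maps \cite[Section 9.2]{Had24}, and applying the lemma to those adjacent to $k$ gives the following.

\begin{cor}\label{cor:simplex}
In $\spx m$, every whisker around $d_k$ contains $\set{k-1,k,k+1}\cap\set{0,\dots,m}$.
\end{cor}

\subsection{The weak and the semi-strict model}

The cofibrations of $\Mw_n$ are the monomorphisms of marked directed complexes.
They are generated by the set $I$ of boundary inclusions and top-markings of atoms.
The fibrations are the morphisms between fibrant objects with the right lifting property against $J_n$.
This set consists of $\Jhorn$, the markings of atoms of dimension $>n$, and the \emph{saturations}, which are markings expressing the 2-out-of-6 property.

For an atom $V$ and a closed subset $K\subseteq\partial V$, the atom $\arr\ltimes_KV$ has elements $(y)$ for $y\in K$, and $(0^-,y)$, $(0^+,y)$, $(1,y)$ for $y\notin K$.
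Its two ends are copies of $V$ sharing $K$, and
\begin{equation}\label{eq:cyl}
\Delta^\alpha(1,y)=\set{(0^\alpha,y)}\cup\set{(1,y')\mid y'\in\Delta^{-\alpha}y\setminus K}.
\end{equation}
We write $\tau_K$ for its projection to $V$.
Every collapse of atoms is, in a unique way, a composite of such projections preceded by an isomorphism \cite[Proposition 1.30]{CH25}.

A \emph{marked inflate-complex} is a marked directed complex with an action of collapses, whose degenerate cells are marked.
A \emph{marked merge-inflate-complex} has in addition an action of subdivisions.
It is continuous with respect to pushouts of subdivisions along embeddings, and its marking obeys two rules:
\begin{enumerate}[label=(m\arabic*)]
\item the composite of a marked round diagram is marked;
\item if $s$ is a subdivision between atoms and $vs$ is marked, then $v$ is marked.
\end{enumerate}
We call morphisms of either structure \emph{strict}.
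A \emph{functor} is a morphism of the underlying marked directed complexes.
We write $\fun F_\Infl$ and $\fun F_\Merg$ for the functors that freely add units and composites, and $\Infl X$ for the marked directed complex underlying $\fun F_\Infl X$.

\begin{thm}[Chanavat--Hadzihasanovic]\label{thm:CH}
\leavevmode
\begin{enumerate}
\item Every fibrant object of $\Mw_n$ admits a structure of marked inflate-complex.
A marked inflate-complex is an \inftyn-category, and a marked merge-inflate-complex is a merge-$n$-category, if and only if its underlying object is fibrant in $\Mw_n$.
\item For an \inftyn-category $X$, let $\Sigma X$ be $\fun F_\Merg X$ with all its marked-invertible cells marked.
Then $\Sigma X$ is a merge-$n$-category, and $X\to\Sigma X$ is an acyclic cofibration in $\Mw_n$.
Every morphism from $\fun F_\Merg X$ to a fibrant object factors through $\Sigma X$.
\item The forgetful functor $\Mw_{\Merg,n}\to\Mw_n$ is a right Quillen equivalence.
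\end{enumerate}
\end{thm}

\noindent
These are, respectively, 3.15, 3.31, 3.50 and 4.32; 3.42, 4.34, 4.35 and 4.37; and 4.41 in \cite{CH25}.
We also use \cite[Theorem 3.0.5]{Hen20}, in the form of \cite[Proposition 2.26]{CH25}.
The symbol $\Box$ denotes the pushout-product.

\begin{prop}[Henry]\label{prop:henry}
Consider a locally presentable category with a left adjoint endofunctor $\fun I$, natural transformations $\iota^-,\iota^+\colon\mathrm{Id}\to\fun I$, a set of morphisms $I$, and a set $J$ of $I$-cofibrations.
Suppose that, for all $i\in I$ and $j\in J$, the morphism $(\iota^-,\iota^+)\Box i$ is in the weakly saturated class generated by $I$, and that $\iota^\pm\Box i$ and $(\iota^-,\iota^+)\Box j$ lift against $J$-fibrations.
Then the $I$-cofibrations and the $J$-fibrations form a weak model structure.
\end{prop}

\subsection{Homotopy categories of round diagrams}

Fix an \inftyn-category.
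We write $\un u$ for the unit on a round diagram $u$, and $u\simeq v$ if there is a marked round diagram $u\rdto v$.
A \emph{marked context} is an operation that successively pastes marked round diagrams, of any dimensions, onto its argument.
The following facts are in \cite[Sections 3.1 and 3.2]{CH25}.
\begin{itemize}
\item The relation $\simeq$ is an equivalence relation, compatible with substitution at rewritable subdiagrams. Pasting a unit at a rewritable subdiagram of a boundary does not change the class of a round diagram.
\item Every round diagram is equivalent to a cell. Every marked round diagram $h$ has a marked weak inverse $h^*$. A cell is marked if and only if it is invertible up to $\simeq$.
\item Let $\Pi(u,v)$ be the set of classes of round diagrams $u\rdto v$. A round marked context induces a bijection between such sets \cite[Proposition 3.48]{CH25}.
\end{itemize}
Thus the round diagrams parallel to $w$ are the objects of a category $\mathcal H(w)$ with hom-sets $\Pi(u,v)$.

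\begin{dfn}[Whiskering]
Let $W$ be a round diagram, $w\submol W$ a rewritable subdiagram, and $x\colon w\rdto w'$ a round diagram.
We let $W\set x\eqdef\un W\tl x\colon W\rdto W[w'/w]$.
\end{dfn}

\noindent
For any round diagram $Y$ with output boundary $W$, we have
\begin{equation}\label{eq:absorb}
Y\cp{}W\set x=(Y\cp{}\un W)\tl x\simeq Y\tl x .
\end{equation}

\begin{lem}\label{lem:whiskering}
\leavevmode
\begin{enumerate}
\item Whiskering is a functor $\mathcal H(w)\to\mathcal H(W)$. If $w\submol V\submol W$ are rewritable, then $W\set{V\set x}\simeq W\set x$.
\item If $W$ is obtained from $w$ by a marked context, this functor is fully faithful. In particular it reflects isomorphisms, split monomorphisms and split epimorphisms.
\item Let $h$ be a round diagram with a layering, whose layers have top cells $x_1,\dots,x_m$ and input boundaries $W_1,\dots,W_m$. Then $h\simeq W_1\set{x_1}\cp{}\cdots\cp{}W_m\set{x_m}$.
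\end{enumerate}
\end{lem}
\begin{proof}
Units are preserved because $\un W\tl\un w\simeq\un W$, and composites by \eqref{eq:absorb}.
Moreover $W\set{V\set x}=(\un W\tl\un V)\tl x\simeq W\set x$.
Under the hypothesis of the second point, $\un W\tl-$ is a round marked context.
For the third, $h\simeq\un W_1\cp{}h=(\cdots(\un W_1\tl x_1)\cdots)\tl x_m$, and we apply \eqref{eq:absorb} repeatedly.
\end{proof}

\section{Strict functors}\label{sec:strict}

\subsection{Freely adding units}

Our first goal is to show that $X\to\Infl X$ is an acyclic cofibration.
We begin by describing the shapes of the towers used in \cite[Theorem 3.15]{CH25}.
Given an atom $V$ and a closed subset $K\subseteq\partial V$, let
\[
D_0\eqdef V,\qquad D_1\eqdef\arr\ltimes_KV,\qquad D_{j+1}\eqdef\arr\ltimes_{\cl{(0^-,\top)}}D_j\quad(j>0),
\]
and let $p_j\colon D_j\to V$ be the composite collapse.

\begin{lem}\label{lem:tower}
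The elements of $D_j$ can be named $(y)$ for $y\in K$, and $(S,y)$ for $y\in V\setminus K$ and $\varnothing\ne S\subseteq\set{0,\dots,j}$, with $p_j$ sending each of them to $y$.
For $S=\set{s_0<\dots<s_m}$, the faces of $(S,y)$ are
\begin{itemize}
\item $(S\setminus\set{s_i},y)$ with sign $(-)^{m-i+1}$, if $m>0$;
\item $(S,y')$ with sign $(-)^m\beta$, for $y'\in\Delta^\beta y\setminus K$;
\item $(y')$ with sign $\beta$, for $y'\in\Delta^\beta y\cap K$, if $m=0$.
\end{itemize}
\end{lem}
\begin{proof}
This is clear for $j=0$.
Inductively, $D_{j+1}$ is the cylinder on $D_j$ relative to the elements $(y)$ and $(S,y)$ with $j\notin S$, and these keep their names.
For $j\in S$, we rename $(0^-,(S,y))$, $(0^+,(S,y))$ and $(1,(S,y))$ as
\[
(S,y),\qquad((S\setminus\set j)\cup\set{j+1},y),\qquad(S\cup\set{j+1},y).
\]
The signs then follow from \eqref{eq:cyl}.
\end{proof}

\noindent
The signs depend only on the order of $S$.
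Hence the cofaces of finite ordinals induce embeddings $d_i\colon D_{j-1}\to D_j$ over $V$, for $0\le i\le j$, satisfying the cosimplicial identities.
The boundary of $D_j$ is the union of their images and of $p_j^{-1}(\partial V)$.
Furthermore, $\cl{(S,y)}$ is the atom $D_m$ associated with $\cl y$ and $K\cap\cl y$.

\begin{prop}\label{prop:units}
For every marked directed complex $X$, the unit $X\to\Infl X$ lifts against all morphisms with the right lifting property against $\Jhorn$.
In particular, it is an acyclic cofibration in $\Mw_n$.
\end{prop}
\begin{proof}
By unique factorisation of collapses, every degenerate cell of $\Infl X$ is uniquely of the form $u\tau_K$.
Call it a \emph{root} unless $u$ is itself of the form $u'\tau_{K'}$ and $K=\cl{(0^-,\top)}$.
Then every degenerate cell is $up_j$ for a unique root $u\tau_K$ and a unique $j>0$.
Let $Z_m$ consist of $X$ and of the cells $up_j$ whose root has dimension $\le m$.
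It contains all cells of dimension $\le m$.

Let $u\tau_K$ be a root of dimension $m$, with $u$ of shape $V$.
We have $up_jd_i=up_{j-1}$.
A cell of $up_j$ lying over $y\in\partial V$ is either a face of $u$, or belongs to the same tower as a degenerate cell of dimension $\dim y+1<m$.
In both cases it is in $Z_{m-1}$.
Thus the $Z_m$ are subcomplexes, with $Z_0=X$, and the towers on roots of dimension $m$ are attached to $Z_{m-1}$ independently of one another.

Let $E\to B$ lift against $\Jhorn$, let $g\colon\Infl X\to B$, and let $f\colon Z_{m-1}\to E$ be a partial lift of $g$.
It suffices to extend $f$ to the tower on $u\tau_K$.
We construct cells $b_j,c_j\colon D_j\to E$ over $gup_j$, which agree with $fup_j$ on $p_j^{-1}(\partial V)$, are marked for $j>0$, and satisfy
\[
c_0=fu,\qquad c_jd_i=c_{j-1}\ \ (0\le i\le j),\qquad b_jd_0=c_{j-1},\qquad b_jd_i=b_{j-1}\ \ (1\le i\le j).
\]
Mark $D_j$ with $B_{p_j}=\set{(S,y)\mid|S|>1}$.
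By Lemma \ref{lem:collapsed}, omitting any face $d_i$ gives a marked horn.

For $j=1$, map the face $d_0$ to $c_0$ and fill the horn that omits $d_1$.
This defines $b_1$, and we let $b_0\eqdef b_1d_1$.
For $j>1$, map all the faces $d_1,\dots,d_j$ to $b_{j-1}$.
They agree on their intersections, where they restrict to $b_{j-2}$ or to $fup_j$.
The cells of the horn in $B_{p_j}$ are sent to cells $b_{j'}$ or $c_{j'}$ with $j'>0$, or to images of degenerate cells, so they are sent to marked cells.
Fill the horn to obtain $b_j$, and let $c_{j-1}\eqdef b_jd_0$.
This cell is marked, and $c_{j-1}d_i=b_jd_{i+1}d_0=b_{j-1}d_0=c_{j-2}$.
Finally, $f(up_j)\eqdef c_j$ is the required extension.
\end{proof}

\subsection{Path objects with units}

Let $\fun Q$ be the right adjoint of $-\otimes\marr$ on marked directed complexes.
A diagram $P\to\fun QX$ is a diagram $h\colon P\otimes\arr\to X$ which is marked at $(x,1)$ for all $x\in P$.
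A cell of $\fun QX$ is marked when both of its ends are.

\begin{lem}\label{lem:path}
The functor $\fun Q$ lifts to marked inflate-complexes and to marked merge-inflate-complexes, in such a way that the two projections $\fun QX\to X$ are strict.
\end{lem}
\begin{proof}
For atoms $V$ and $W$, comparing \eqref{eq:cyl} with the orientation of Gray products shows that rebracketing is an isomorphism
\[
(\arr\ltimes_KV)\otimes W\cong\arr\ltimes_{K\otimes W}(V\otimes W),
\]
which identifies $\tau_K\otimes\mathrm{id}$ with $\tau_{K\otimes W}$.
So $-\otimes\arr$ preserves local collapses.
It also preserves subdivisions, and the colimits with respect to which our presheaves are continuous \cite[Propositions 1.39 and 1.52]{CH25}.
A subdivision is composed with a local collapse by a pullback of posets, with a uniquely determined orientation \cite[Proposition 1.34]{CH25}, and products preserve pullbacks.
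Hence $P\mapsto X(P\otimes\arr)$ is a continuous presheaf of the same kind as $X$, with strict projections to $X$.

We check that the marking condition on $h$ defines a continuous sub-presheaf.
For a local collapse $f$, the cell of $h(f\otimes\mathrm{id})$ at $(x,1)$ is either degenerate or the cell of $h$ at $(f(x),1)$.
For a subdivision $s$, the cell of $h(s\otimes\mathrm{id})$ at $(x,1)$ is the composite of a round diagram whose top cells have the form $(x',1)$, so it is marked by (m1).
The condition is cellwise, so it passes to pushouts of embeddings.
In the pushout of a subdivision $P'\looparrowright V$ along an embedding $P'\subseteq P$, each cell either lies in $V$, or its closure is an atom subdividing an atom of $P$; in the second case we use (m2).
Finally, the axioms on the marked cells of $\fun QX$ are checked at the two ends.
\end{proof}

\begin{prop}\label{prop:structures}
There are weak model structures $\Mw_{\Infl,n}$ on marked inflate-complexes and $\Mw_{\Merg\Infl,n}$ on marked merge-inflate-complexes, generated by the free objects on $I$ and $J_n$.
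In each case, the forgetful functor $\fun U$ to $\Mw_n$ creates fibrations and acyclic fibrations, and reflects equivalences between fibrant objects.
\end{prop}
\begin{proof}
The hypotheses of Proposition \ref{prop:henry} for the left cylinder $\marr\otimes-$ follow from \cite[Lemmas 2.67, 2.69, 2.74 and 2.75]{CH25}, which refer only to monomorphisms, markings and $\Jhorn$.
The duality reversing all cells of odd dimension preserves these three classes and reverses Gray products \cite[Section 7.5]{Had24}.
So the hypotheses also hold for $-\otimes\marr$.

Both categories in the statement are locally finitely presentable, being defined by finite limit conditions and Horn clauses.
Their limits and filtered colimits are created by $\fun U$.
The lift of $\fun Q$ therefore preserves these, and has a left adjoint $\fun I$.
Let $\fun F\dashv\fun U$.
From $\fun{UQ}=\fun{QU}$ we get $\fun{IF}\cong\fun F(-\otimes\marr)$, compatibly with $\iota^\pm$.
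So $\fun F$ preserves the relevant pushout-products, and Proposition \ref{prop:henry} applies to $\fun F(I)$ and $\fun F(J_n)$.
Fibrations and acyclic fibrations are created by $\fun U$, by adjunction.

Let $f$ be a morphism of fibrant objects such that $\fun Uf$ is an equivalence.
Precompose it with a cofibrant replacement, and factor the result as an acyclic cofibration followed by a fibration $p$.
The right Quillen functor $\fun U$ preserves equivalences of fibrant objects, so $\fun Up$ is an acyclic fibration.
Hence so is $p$, and $f$ is an equivalence.
\end{proof}

\subsection{Semi-strictification with strict functors}

\begin{proof}[Proof of Theorem A]
The first point follows from Proposition \ref{prop:structures} and Theorem \ref{thm:CH}.

Let $X$ be a marked directed complex, and let $\fun F_\Infl X\to\fun RX$ be the functorial fibrant replacement given by the small object argument in $\Mw_{\Infl,n}$.
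It is a transfinite composite of pushouts of morphisms $\fun F_\Infl j$ with $j\in J_n$.
Each $\Infl j$ is a monomorphism, and it is an equivalence in $\Mw_n$ by Proposition \ref{prop:units} and 2-out-of-3.
The forgetful functor on marked inflate-complexes preserves colimits, so $\Infl X\to\fun RX$ is an acyclic cofibration in $\Mw_n$.
Let $\fun SX\eqdef\Sigma\fun RX$.
By Theorem \ref{thm:CH}, this is a functor to merge-$n$-categories and strict functors, and
\[
X\longrightarrow\Infl X\longrightarrow\fun RX\longrightarrow\fun SX
\]
is a natural sequence of acyclic cofibrations in $\Mw_n$.
This proves the third point.

In $\Mw_{\Merg\Infl,n}$, the morphism $\fun F_\Merg\fun F_\Infl X\to\fun F_\Merg\fun RX$ is an acyclic cofibration by construction.
So is the marking $\fun F_\Merg\fun RX\to\fun SX$, since it is an epimorphism through which every morphism to a fibrant object factors.
Therefore $X\to\fun RX$ and $X\to\fun SX$ are the derived units of the adjunctions with $\Mw_{\Infl,n}$ and $\Mw_{\Merg\Infl,n}$.
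They are equivalences, and the derived right adjoints are conservative, so both adjunctions are Quillen equivalences.
The forgetful functor $\Mw_{\Merg\Infl,n}\to\Mw_{\Merg,n}$ preserves limits, filtered colimits, fibrations and acyclic fibrations, so it is right Quillen.
It is a Quillen equivalence by Theorem \ref{thm:CH} and 2-out-of-3.
This proves the second point.

By the Eilenberg--Zilber property \cite[Lemma 3.4]{CH25}, every marked inflate-complex is built by attaching its non-degenerate cells in order of dimension, and then marking.
So \inftyn-categories are bifibrant in $\Mw_{\Infl,n}$.
Since $\Ho(\Mw_{\Infl,n})\to\Ho(\Mw_n)$ is full, every functor $f$ between them is homotopic to a strict morphism $g$ of marked inflate-complexes.
Then $\Sigma g$ is a strict functor.
\end{proof}

\section{The comparison with complicial sets}\label{sec:comparison}

\subsection{The Quillen adjunction}

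We recall the setting from \cite[Section 3.4]{CH25}.
The functor $i_\Delta$ regards a marked semi-simplicial set as a marked directed complex, and its right adjoint $X\mapsto X_\Delta$ keeps only the cells of shape $\spx m$.
The cofibrations of $\Kw_n$ are the monomorphisms.
Freely adding degeneracies is a Quillen equivalence from $\Kw_n$ to saturated $n$-trivial complicial sets \cite{Hen20,OR20}.
The generating anodyne extensions of $\Kw_n$ are the following.
\begin{enumerate}
\item \emph{Horns} omitting $d_k$, where the simplices containing $\set{k-1,k,k+1}\cap\set{0,\dots,m}$ are marked.
\item \emph{Thinness}: if those simplices and the faces $d_{k\pm1}$ are marked, then $d_k$ is marked.
\item \emph{Triviality}: simplices of dimension $>n$ are marked.
\item \emph{Saturation}: distinguish four consecutive vertices of $\spx m$, and call them $0,1,2,3$. If every simplex whose distinguished vertices form $02$, $13$, or a set of at least three elements is marked, then so is every simplex with at least two distinguished vertices.
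\end{enumerate}
It makes no difference below whether saturation is restricted to the first or the last four vertices.

\begin{prop}\label{prop:adjunction}
For all $n$, the pair $(i_\Delta,-_\Delta)$ is a Quillen adjunction between $\Kw_n$ and $\Mw_n$.
\end{prop}
\begin{proof}
The functor $i_\Delta$ preserves monomorphisms, and it sends horns to marked horns by Corollary \ref{cor:simplex}.
The other generators are epimorphisms, so it suffices to check that they hold in $X_\Delta$ for every \inftyn-category $X$.
Triviality is clear.

For thinness, the two boundaries of the given simplex are equivalent, and all their top cells other than $d_k$ are marked.
By Lemma \ref{lem:whiskering} and Corollary \ref{cor:simplex}, $d_k$ becomes invertible after whiskering by a marked context.
So it is invertible, hence marked.

For saturation, let $f_{ij}$ be the face that contains all undistinguished vertices and exactly the distinguished vertices $i,j$.
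By induction on $m$, all other simplices with at least two distinguished vertices are marked, as are $f_{02}$ and $f_{13}$.
For $i<j<k$, consider the marked face that omits the fourth distinguished vertex.
One of its boundaries contains $f_{ij}$ and $f_{jk}$, the other contains $f_{ik}$, and all their other top cells are marked.
By Corollary \ref{cor:simplex}, the lower-dimensional whiskers around these three cells have at least two distinguished vertices, so they are marked.
Lemma \ref{lem:whiskering} gives an equation in a homotopy category,
\[
\alpha_0\,\bar f_{ij}\,\alpha_1\,\bar f_{jk}\,\alpha_2=\beta_0\,\bar f_{ik}\,\beta_1,
\]
where the $\alpha$ and $\beta$ are invertible, and each $\bar f$ is the image of $f$ under a fully faithful functor.
The direction in which the left-hand side is read depends only on a layering of the shape, which we take to be the same for all triples.
The triples $012$ and $123$ then show that $f_{12}$ is both a split monomorphism and a split epimorphism, so it is invertible.
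The same equations show that $f_{01}$ and $f_{23}$ are invertible, and the triple $013$ does so for $f_{03}$.
Hence all $f_{ij}$ are marked.
\end{proof}

\subsection{Marked subdivision}

A morphism in $\Kw_1$ is an equivalence if and only if it induces an equivalence between the $\infty$-categories generated by its domain and codomain, with marked edges inverted; see \cite{Sat18,Hen20}.

\begin{dfn}[Marked subdivision]
Let $X$ be a marked directed complex.
The $k$-simplices of $\Sd X$ are pairs of a cell $u\colon U\to X$ and a chain $x_0<\dots<x_k=\top$ in $U$.
An edge $x_0<\top$ is marked if $\tgt_{x_0}=\tgt_U$, or if $u$ is a marked 1-cell.
All simplices of dimension $\ge2$ are marked.
\end{dfn}

\begin{prop}\label{prop:sd}
The functor $\Sd$ is left Quillen from $\Mw_1$ to $\Kw_1$.
\end{prop}
\begin{proof}
It preserves colimits and monomorphisms, so we must show that it sends $J_1$ to equivalences.
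For a marked regular directed complex $P$, a map from $\Sd P$ to an $\infty$-category $\mathcal C$ is a functor $F$ on the poset $P$ that inverts the marked edges.
It assigns to each 1-cell $y$ the morphism
\[
\bar F(y)\eqdef F(\tgt_y<y)^{-1}\circ F(\src_y<y)
\]
of the homotopy category of $\mathcal C$, and marking $y$ amounts to requiring that $\bar F(y)$ be invertible.
For a 2-cell $w$, the composite of $\bar F$ along either boundary is $F(\tgt_w<w)^{-1}\circ F(\src_w<w)$.
So saturations that mark 1-cells are sent to equivalences, by 2-out-of-6.
The other markings in $J_1$ are sent to isomorphisms, and $\Sd\marr$ is a contractible poset with all edges marked.

It remains to treat a marked horn $\Lambda\eqdef\Lambda^x_U$ with $k\eqdef\dim x>0$.
Fix $F\colon\Lambda\to\mathcal C$ inverting the marked edges.
We show that the space of extensions to $U$ that invert the marked edges is contractible.
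For a closed subset $A\subseteq\Lambda$, let $H(A)$ be the colimit of $F|_A$ in presheaves of spaces on $\mathcal C$.
Then $H$ sends unions to pushouts over intersections.

\emph{Step 1: for every molecule $V\subseteq\Lambda$, the map $F(\tgt_V)\to H(V)$ is an equivalence.}
For an atom, $H(V)$ is the value of $F$ at the greatest element, and the claim holds by assumption.
Otherwise $V=V_1\cp jV_2$ with $V_1$, $V_2$ smaller.
The molecules $V_1\cap V_2=\bd j+V_1$ and $V_1$ have the same last vertex, so $H(V_1\cap V_2)\to H(V_1)$ is an equivalence by induction.
Hence so is $H(V_2)\to H(V)$, and $\tgt_V=\tgt_{V_2}$.

\emph{Step 2: the maps $F(\tgt_U)\to H(\Lambda)$ and $F(\tgt_x)\to H(\Lambda)$ are equivalences.}
Let $V\eqdef\bd{}\alpha U$ be the boundary containing $x$, with a decomposition whose whiskers are marked.
For $0\le j<k$, let $A_j\eqdef L_{j+1}\cup R_{j+1}$.
By \eqref{eq:whisk}, $A_j$ contains $\bd j{}V$, $\bd j{}x$ and, for $j>0$, $A_{j-1}$.
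In particular $A_{k-1}=V\setminus\set x$.
We claim that $H(\bd j{}V)\to H(A_j)$ is an equivalence.

For $j=0$, the paths $L_1$ and $R_1$ are disjoint and marked, so $F$ inverts all of their relations, and the claim follows.
For $j>0$, equation \eqref{eq:whisk} and the roundness of $\cl x$ and $V$ give
\[
L_{j+1}\cap R_{j+1}=\bd j-W_j\cap\bd j+W_j=A_{j-1},\qquad\bd j-V\cap\bd j+V=\bd{j-1}{}V .
\]
The inclusions $\bd j-V\subseteq L_{j+1}$ and $\bd j+V\subseteq R_{j+1}$ preserve last vertices, so $H$ sends them to equivalences by Step 1.
The claim follows by induction and a comparison of pushouts.

Now $\Lambda$ is the union of $A_{k-1}$ and $\bd{}{-\alpha}U$ along $\bd{k-1}{}V$.
So $H(\bd{}{-\alpha}U)\to H(\Lambda)$ is an equivalence, and Step 1 gives the first assertion.
The second follows, since the marked path $R_1$ joins $\tgt_x$ to $\tgt_U$.

\emph{Step 3.}
The poset $\partial U$ is obtained from $\Lambda$ by attaching a cone on $\partial x$, and $U$ is the cone on $\partial U$.
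So an extension of $F$ is the same as a commutative square
\[
\begin{array}{ccc}
H(\partial x)&\longrightarrow&F(x)\\
\downarrow&&\downarrow\\
H(\Lambda)&\longrightarrow&F(\top)
\end{array}
\]
with the given left side, and with $F(x)$ and $F(\top)$ representable.
It inverts the marked edges if and only if $F(\tgt_x)\to F(x)$ and $F(\tgt_U)\to F(\top)$ are equivalences.
Indeed, if $x$ is a marked 1-cell, then all other 1-cells of $U$ are marked, so $\bar F(x)$ is automatically invertible.
By Step 2, the two conditions say exactly that both maps into $F(\top)$ are equivalences.
Since $H(\Lambda)$ is representable, the space of such squares is contractible.
\end{proof}

\subsection{The equivalence for \texorpdfstring{$n\le1$}{n<=1}}

We connect $X$ to its subdivision by a mapping cylinder made of joins.

\begin{dfn}[Mapping cylinder]
For a regular directed complex $P$, let $\fun MP$ be the closed subset of $P\star i_\Delta\Sd P$ consisting of the two factors and of the cells $y\star\sigma$, where $\sigma=(x_0<\dots<x_k)$ and $y\le x_0$.
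We extend $\fun M$ from atoms to all directed complexes by colimits.
If $X$ is marked, we mark in $\fun MX$ all cells of dimension $\ge2$, the marked edges of $X$ and $\Sd X$, and the edges $y\star(x)$ such that $y=\tgt_x$ or $x$ is a marked 1-cell.
\end{dfn}

\noindent
Suppose that all cells of dimension $\ge2$ in an atom $U$ are marked.
Then the only whiskers to check in a horn are those in the paths $L_1$ and $R_1$, and the second condition on marked horns is automatic when $\dim U\ge3$.
We call the horn \emph{inner} if $\src_x=\src_U$ and $\tgt_x=\tgt_U$, in which case both paths are trivial.

\begin{lem}\label{lem:zigzag}
For every $X$, the inclusions $i_\Delta\Sd X\to\fun MX\leftarrow X$ are equivalences in $\Mw_1$.
If $X$ is semi-simplicial, then so is $\fun MX$, and they are equivalences in $\Kw_1$.
\end{lem}
\begin{proof}
The cells of $\fun MX$ outside $\Sd X$ have the form $y\star\sigma$, with $\sigma$ possibly empty.
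They come in pairs $y\star\sigma$, $y\star(y<\sigma)$, where $\sigma$ is a chain strictly above $y$.
Order the pairs lexicographically by the dimension of $y$ and the length of $\sigma$.
Then every proper face of $y\star(y<\sigma)$ other than $y\star\sigma$ is in $\Sd X$ or in an earlier pair, so each pair is attached by filling a horn.

If $\sigma$ is non-empty, this horn is inner.
If $\sigma$ is empty, $L_1$ is trivial and $R_1$ is the marked edge $\tgt_y\star(y)$; when $y$ is a vertex we have a horn of $\marr$.
There are two 2-dimensional cases in which to check the second condition.
When $y$ is a vertex and $\sigma=(x)$, the missing edge $y\star(x)$ is marked exactly when $y<x$ is, and $y\star(y)$ is marked.
When $y$ is an edge and $\sigma$ is empty, $y$ is marked exactly when $\src_y\star(y)$ is.
So all these horns are marked horns, and the first inclusion is an acyclic cofibration.
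By Propositions \ref{prop:adjunction} and \ref{prop:sd}, it follows that $\fun M$ preserves equivalences.

Call $X$ \emph{good} if $X\to\fun MX$ is an equivalence.
Goodness is invariant under equivalence, and stable under pushouts of monomorphisms along monomorphisms by the cube lemma \cite[Lemma 2.17]{CH25}.
If $X\to Y$ is a monomorphism of good objects, then $Y\amalg_X\fun MX\to\fun MY$ is an acyclic cofibration.
This last property of a monomorphism is stable under pushouts and transfinite composition.
It therefore suffices to prove that a $d$-dimensional atom, with or without its top cell marked, is good, assuming that all complexes of dimension $<d$ are.

For $d=0$, the inclusion is a horn of $\marr$.
For $d=1$, let $y\colon a\celto b$.
Attach the marked edges $a\star(a)$, $b\star(b)$ and $b\star(y)$.
Then attach $y\star(y)$ with its face $a\star(y)$.
Finally, for $v\in\set{a,b}$, attach $v\star(v<y)$ with its face $v<y$.
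Each step fills a marked horn.

For $d\ge2$, let $W=(W^-\celto W^+)$.
Up to equivalence, we may mark precisely the cells of dimension $\ge2$ in what follows.
Let $E$ be the atom with the same boundaries as $W^+$, and let
\[
W_1\eqdef(W^-\celto E),\qquad W_2\eqdef(E\celto W^+),\qquad Z\eqdef((W_1\cp{}W_2)\celto W).
\]
The inclusions $W^-\to W_1$ and $W^+\to W_2$ are inner horns.
So $W_1$, $W_2$ and $E$ are good, and hence so is $W_1\cp{}W_2$.
The inclusion $W_1\cp{}W_2\to Z$ is an inner horn, so $Z$ is good.
Finally, $W\to W\cup W_1$ is a pushout of $W^-\to W_1$, and $W\cup W_1\to Z$ is an inner horn.
So $W$ is good.

If $X$ is semi-simplicial, so is $\fun MX$, since joins of simplices are simplices.
The horns used for the first inclusion and for $d\le1$ are then inner horns, or outer horns whose outer edge is marked, and these are equivalences in $\Kw_1$.
The same argument applies there, using for $d\ge2$ that $\spx d$ is equivalent to one of its inner horns.
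\end{proof}

\begin{thm}\label{thm:low}
For $n\le1$, the pair $(i_\Delta,-_\Delta)$ is a Quillen equivalence between $\Kw_n$ and $\Mw_n$.
\end{thm}
\begin{proof}
For $n=1$, Lemma \ref{lem:zigzag} shows that $\Ho(i_\Delta)$ and $\Ho(\Sd)$ are inverse to each other.
For $n=0$, which is essentially \cite[Proposition 3.79]{CH25}, the same argument applies, since $\Sd$ sends the one additional generator to a marking.
\end{proof}

\section{A counterexample}\label{sec:counterexample}

Throughout this section, $n\ge2$.

\subsection{A strict 4-category and its nerve}

\begin{dfn}[The 4-category $C$]
Let $Y$ be the strict 2-groupoid with one object $z$, one 1-cell, and 2-cells $\mathbb Z/2=\set{0,\zeta}$.
Make $\set1\amalg Y$ into a commutative monoid in strict 2-groupoids, by letting $1$ be the unit and letting the product $Y\times Y\to Y$ be constant at $z$.
We let $C$ be its double delooping.
\end{dfn}

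\noindent
Thus $C$ has one 0-cell and one 1-cell $e$.
Its only non-identity cells are the non-invertible 2-cell $z$ and the invertible 4-cell $\zeta$.
Whiskering $\zeta$ by $z$ gives an identity.

Let $N$ be the Street nerve of $C$, with a simplex marked when its top cell is invertible.
The nerve of a strict $\omega$-category, marked at the weakly invertible cells, is a saturated complicial set \cite{Lou21}.
In our case it is 2-trivial, so $N$ is fibrant in $\Kw_n$.
It has one edge $e$, which is marked.
It has two triangles $e\celto e\cp0e$: a marked one $\theta$, and an unmarked one that we also call $z$.
A tetrahedron is determined by its boundary.
There are two 4-simplices all of whose triangles are $z$, namely $\xi_0$ labelled $0$ and $\xi_1$ labelled $\zeta$.

The boundary of a 5-simplex has a filler exactly when its input and output have the same composite in $C$.
By Corollary \ref{cor:simplex}, the face $d_k$, for $0<k<5$, has no whisker of dimension 1, and its only whisker of dimension 2 is the triangle $\set{k-1,k,k+1}$.
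This triangle does occur, in $R_2$, because $\bd1+d_k$ skips the vertex $k$.
We obtain two facts.
\begin{enumerate}[label=(N\arabic*)]
\item For $i\in\set{0,1}$, there is a 5-simplex $\sigma_i$ with $d_3=\xi_i$ and all other faces $\xi_0$. Indeed, $d_3$ is whiskered by $z$.
\item Let $\delta$ be the degenerate 5-simplex on $\xi_0$ that repeats the vertex $1$. If its face $d_1$ is replaced with $\xi_1$, the resulting boundary has no filler. Indeed, $d_1$ is whiskered by identities, and all other faces are labelled by identities.
\end{enumerate}

Suppose, towards a contradiction, that $N$ is equivalent to $X_\Delta$ for a fibrant $X$ in $\Mw_n$.
Choose an equivalence $N\to X_\Delta$, and factor its transpose as a cofibration followed by an acyclic fibration.
We may then assume that $N\subseteq X_\Delta$ is an acyclic cofibration.
Fix a retraction $\rho\colon X_\Delta\to N$ and a structure of \inftyn-category on $X$.

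We write $e^k$ for the path of $k$ copies of $e$.
Call a round 2-dimensional diagram \emph{plain} if all its edges are $e$.
We take the marked weak inverse $\theta^*\colon e^2\celto e$ to be a cell, so that it is plain.

\begin{lem}\label{lem:inX}
The following hold in $X$.
\begin{enumerate}
\item Every simplex of positive dimension whose boundary lies in $N$ is equivalent to a simplex of $N$.
\item The cell $z$ is not invertible, and $\xi_0\not\simeq\xi_1$.
\item If $u$, $u'$ are parallel plain diagrams, each containing a copy of $z$, then $u\simeq u'$ and $\Pi(u,u')$ is a singleton.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\fun PX\to X\times X$ be the path fibration of $\Mw_n$, and $\nu\colon X\to\fun PX$ the constant paths \cite[Section 3.3]{CH25}.
By Proposition \ref{prop:adjunction}, $i_\Delta N\to i_\Delta X_\Delta$ is an acyclic cofibration.
So there is a morphism $h\colon i_\Delta X_\Delta\to\fun PX$ which extends $\nu$ on $N$ and sends each simplex $\sigma$ to a path from $\sigma$ to $\rho\sigma$.
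If the boundary of $\sigma$ is in $N$, then $h\sigma$ is parallel to $\nu\sigma$.
Two parallel paths with equivalent sources have equivalent targets \cite[Lemma 3.65]{CH25}, so $\sigma\simeq\rho\sigma$.

Since $\rho$ preserves markings, $z$ is not marked in $X$, so it is not invertible.
Suppose that $\xi_1\simeq\xi_0$.
Paste a witness to $\delta$ at its input face $d_1$, and take a weak composite.
Its image under $\rho$ is a filler excluded by (N2).

For the third point, consider the full subcategory of $\mathcal H(e)$ on the paths $e^k$, $k>0$.
All of them are isomorphic, through plain marked diagrams built from $\theta$ and $\theta^*$.
By the first two points, $\Pi(e,e^2)$ consists of the invertible class of $\theta$ and the non-invertible class of $z$.
So each hom-set has one invertible and one non-invertible element.
In a monoid with two elements, a non-invertible element is absorbing, so any composite with a non-invertible factor is non-invertible.
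Since $e$ is marked, Lemma \ref{lem:whiskering} shows that a plain diagram containing $z$ is non-invertible.
Hence $u\simeq u'$.

Paste plain marked diagrams onto $u$ and $u'$ so that their type becomes $e\rdto e^3$.
This does not change $\Pi(u,u')$ up to bijection.
The resulting diagrams are equivalent to $\bd{}-\tau$ and $\bd{}+\tau$, where $\tau$ is the tetrahedron of $N$ with all faces $z$.
Every class in $\Pi(\bd{}-\tau,\bd{}+\tau)$ contains a tetrahedron, so by the first point it is the class of $\tau$.
\end{proof}

\subsection{The exchange law}

Let $w$ be the common input boundary of $\xi_0$ and $\xi_1$, and let
\[
x\eqdef\xi_1\cp{}\xi_0^*\colon w\rdto w .
\]
By Lemma \ref{lem:inX}, $x\not\simeq\un w$.
We say that a round diagram $W$, with a rewritable subdiagram $w\submol W$, \emph{kills $x$} if $W\set x\simeq\un W$.

\begin{lem}\label{lem:exchange}
Let $w\submol W$ be rewritable.
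\begin{enumerate}
\item Let $W\submol W'$ be rewritable. If $W$ kills $x$, then so does $W'$. The converse holds if $W'$ is obtained from $W$ by a marked context.
\item Let $v\submol W$ be rewritable, with no top cell in common with $w$. Let $v\simeq v'$, and suppose that $w$ is still a subdiagram of $W'\eqdef W[v'/v]$. Then $W$ kills $x$ if and only if $W'$ does.
\end{enumerate}
\end{lem}
\begin{proof}
The first point follows from Lemma \ref{lem:whiskering}.
For the second, let $y\colon v\rdto v'$ be marked.
The pastings $(\un W\tl x)\tl y$ and $(\un W\tl y)\tl x$ are both defined, by hypothesis.
The subdiagrams $w$ and $v$ meet only in their boundaries.
So both pastings are the colimit obtained by gluing $x$ and $y$ to $\un W$ along $w$ and $v$, and they are equal.
By \eqref{eq:absorb},
\[
W\set x\cp{}W\set y\simeq W\set y\cp{}W'\set x,
\]
and $W\set y$ is invertible.
\end{proof}

\begin{dfn}[Tail and frame]
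A \emph{tail} is a 2-dimensional pasting diagram $g$ with $\bd1-g=\bd1+w=e^4$.
A \emph{frame} for $g$ is a round diagram $\ell\cp2(w\cp1g)\cp2\ell'$, where $\ell$ and $\ell'$ have dimension $\le3$ and all their 3-cells are marked.
\end{dfn}

\begin{lem}\label{lem:frames}
For a tail $g$, either all frames kill $x$ or none does; in the first case we say that $g$ kills $x$.
If $g$ kills $x$, then so does every tail $g\cp1g'$.
A tail whose 2-cells are all marked does not kill $x$.
\end{lem}
\begin{proof}
Let $w_g\eqdef w\cp1g$, and let $u$ be its input boundary, which is round.
Let $W=\ell\cp2w_g\cp2\ell'$ be a frame.
Then $\bar\ell\eqdef\un(\bd{}-W)\cp2\ell$ is a marked round diagram with output $u$.
By the first, the second, and again the first point of Lemma \ref{lem:exchange}, each of
\[
W,\qquad(\bar\ell^*\cp2\bar\ell)\cp2w_g\cp2\ell',\qquad\un u\cp2w_g\cp2\ell',\qquad\un u\cp2w_g
\]
kills $x$ if and only if the next one does.
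The last depends only on $g$.

If $W$ is a frame for $g$, then $W\cp1g'$, preceded by the unit on its input, is a frame for $g\cp1g'$ containing $W$ as a rewritable subdiagram.
Finally, if the 2-cells of $g$ are marked, then a frame is obtained from $w$ by a marked context, and $w$ does not kill $x$.
\end{proof}

\begin{lem}\label{lem:zkills}
The tail $g_z\eqdef e\cp0e\cp0z\cp0e$ kills $x$.
\end{lem}
\begin{proof}
The marked cells $\sigma_0$ and $\sigma_1$ of (N1) have the same output, so $\bd{}-\sigma_0\simeq\bd{}-\sigma_1$.
Fix a layering of $\bd{}-\spx5$, and let $V$ be the input boundary of the layer of $d_3$.
By our description of the whiskers around $d_3$, $V$ is a frame for $g_z$.
By Lemma \ref{lem:whiskering}, the class of $\bd{}-\sigma_i$ is that of $V\set{\xi_i}$ composed with invertible classes that do not depend on $i$.
So $V\set{\xi_0}\simeq V\set{\xi_1}$, and hence $V\set x\simeq\un V$.
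\end{proof}

\subsection{The contradiction}

\begin{thm}\label{thm:counter}
For $n\ge2$, the object $N$ is not equivalent to $X_\Delta$ for any fibrant $X$ in $\Mw_n$.
\end{thm}
\begin{proof}
We continue with the notation above.
Name the triangles $p\eqdef024$, $s\eqdef012$ and $r\eqdef234$ of $\xi_0$, all of which are copies of $z$.
The diagram $w$ consists of the tetrahedra $a\eqdef0234$ and $b\eqdef0124$:
\begin{gather*}
\bd{}+a=p\cp1(e\cp0r),\qquad\bd{}-b=p\cp1(s\cp0e),\\
w=\bigl(a\cp1(s\cp0e^2)\bigr)\cp2\bigl(b\cp1(e^2\cp0r)\bigr).
\end{gather*}
Let $q\colon e^2\rdto e$ be plain.
We regard it as placed on the edges $12$ and $23$, with output edge $13$, so that it touches both $s$ and $r$.
Let
\[
\hat q\eqdef e\cp0q\cp0e,\qquad S_q\eqdef(s\cp0e)\cp1(e\cp0q),\qquad R_q\eqdef(e\cp0r)\cp1(q\cp0e).
\]
Then $\hat q$ is a tail, while $S_q$ and $R_q$ are plain and contain $z$.

Given marked round diagrams $c\colon S_{q_0}\rdto S_{q_1}$ and $d\colon R_{q_1}\rdto R_{q_2}$, define
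\[
T(c,d)\eqdef\bigl(a\cp1(c\cp0e)\bigr)\cp2\bigl(b\cp1(e\cp0d)\bigr).
\]
The two factors are composable along $p\cp1(s\cp0r)\cp1\hat q_1$.
By interchange in each factor, we can make either $a,b$ or $c,d$ consecutive:
\begin{align}
T(c,d)&=\bigl(\bd{}-a\cp1(c\cp0e)\bigr)\cp2(w\cp1\hat q_1)\cp2\bigl(\bd{}+b\cp1(e\cp0d)\bigr),\label{eq:ab}\\
T(c,d)&=\bigl(a\cp1(S_{q_0}\cp0e)\bigr)\cp2\bigl(p\cp1v(c,d)\bigr)\cp2\bigl(b\cp1(e\cp0R_{q_2})\bigr),\label{eq:cd}
\end{align}
where
\[
v(c,d)\eqdef\bigl((e\cp0r)\cp1(c\cp0e)\bigr)\cp2\bigl((s\cp0e)\cp1(e\cp0d)\bigr)
\]
has input $(s\cp0r)\cp1\hat q_0$ and output $(s\cp0r)\cp1\hat q_2$.

The diagram $v(c,d)$ is round.
Indeed, its shape is the union of the round shapes of $c$ and $d$ along that of $q_1$.
Its input is $\bd{}-c\cup r$, with $r\subseteq\bd{}-d$, and its output is $s\cup\bd{}+d$, with $s\subseteq\bd{}+c$.
By roundness of $c$ and $d$, these meet exactly in the closure of the edges $02$, $24$, $01$, $13$, $34$.
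This closure is the 1-boundary of $v(c,d)$, made of two paths that meet only at their endpoints.

Now choose a plain marked diagram $\kappa\colon e^3\rdto e$, and let
\[
q\eqdef\theta^*,\qquad q'\eqdef(e\cp0z)\cp1\kappa .
\]
By Lemma \ref{lem:inX}, there are marked round diagrams $c\colon S_q\rdto S_{q'}$ and $d\colon R_q\rdto R_{q'}$.
The diagrams $T(c,\un R_{q'})$ and $T(\un S_q,d)$ have the same round input $u$.
Let
\[
W'\eqdef\un u\cp2T(c,\un R_{q'}),\qquad W\eqdef\un u\cp2T(\un S_q,d).
\]
By \eqref{eq:ab}, $W'$ is a frame for $\hat q'$ and $W$ is a frame for $\hat q$.
By \eqref{eq:cd}, $W$ is obtained from $W'$ by substituting $v(\un S_q,d)$ for $v(c,\un R_{q'})$.
These two round diagrams are parallel, and their boundaries are plain and contain $z$, so they are equivalent by Lemma \ref{lem:inX}.
They have no top cell in common with $w$.
By Lemma \ref{lem:exchange}, $\hat q$ kills $x$ if and only if $\hat q'$ does.

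But $\hat q'=g_z\cp1(e\cp0\kappa\cp0e)$ kills $x$, by Lemmas \ref{lem:zkills} and \ref{lem:frames}.
The only 2-cell of $\hat q$ is marked, so $\hat q$ does not.
This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Combine Proposition \ref{prop:adjunction} with Theorems \ref{thm:low} and \ref{thm:counter}.
\end{proof}

\begin{comm}
The two decompositions \eqref{eq:ab} and \eqref{eq:cd} have no common refinement in which both pairs are consecutive.
This is why the exchange in Lemma \ref{lem:exchange} goes beyond ordinary interchange.
Applying $x$ before the other rewrite whiskers it by $z$, and applying it afterwards whiskers it by an identity.
Read in $C$, the two orders give $0$ and $\zeta$.
\end{comm}

\begin{comm}
Take a diagrammatic \inftyn-category in the sense of \cite{CH24b}, mark its equivalences, and keep only its cylindrical degeneracies.
By the closure properties of equivalences in \cite[Section 2]{CH24a}, the result is an \inftyn-category in the present sense.
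So $N$ is not equivalent to the simplicial part of any diagrammatic \inftyn-category either.
\end{comm}

\end{document}
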